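# A short proof of Cuypers' characterization of the hyperbolic lines of polar spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuypers characterized the geometry of hyperbolic lines of a polar space by conditions on its transversal planes. We give a short, self-contained proof, under a slightly weaker hypothesis. It rests on one direct construction, which yields both the diameter bound for the perpendicularity graph and the projection of a point onto a singular line.

## 1. The theorem

Let $\Pi=(P,L)$ be a partial linear space. As is tacit in [1], we assume $|P|>1$. Write $x\sim y$ if $x$ and $y$ are distinct and lie on a line, which is denoted $xy$, and call such points *collinear*. Otherwise write $x\perp y$ and call them *perpendicular*. In particular, $x\perp x$. The set of points perpendicular to every point of $X$ is $X^\perp$. As for any symmetric relation, $X\subseteq X^{\perp\perp}$ and $X^{\perp\perp\perp}=X^\perp$. The space $\Pi$ is *connected* if the graph $(P,\sim)$ is connected, and *co-connected* if $(P,\perp)$ is.

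A *subspace* is a set of points containing every line that it meets at least twice, and $\langle X\rangle$ is the subspace generated by $X$. A *plane* is a subspace generated by two intersecting lines. A plane $\pi$ is *transversal* if, for every line $\ell\subseteq\pi$, the sets $x^\perp\cap\pi$ with $x\in\ell$ partition $\pi$. These sets are the *transversals* of $\pi$.

Thus each point of a transversal plane $\pi$ is perpendicular to exactly one point of each line of $\pi$. It follows that $\perp$ is transitive on $\pi$: if $x\perp y\perp z$ and $x\sim z$, then $y$ would be perpendicular to two points of $xz$. Hence:

> **(T)** The transversals of $\pi$ are the classes of the equivalence relation $\perp$ on $\pi$. Each of them meets each line of $\pi$ exactly once.

A *polar space* is a partial linear space in which every point off a line is joined to exactly one or to all points of that line. It is *non-degenerate* if no point is joined to all others, and has *rank at least 2* if it has a line. We call $(P,\perp)$ a *polar graph* if $\perp$ is the relation "equal or joined" of a polar space on $P$. Its *hyperbolic lines* are the sets $\{x,y\}^{\perp\perp}$ with $x\not\perp y$.

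**Theorem.** *Let $\Pi=(P,L)$ be a connected and co-connected partial linear space such that:*

- **(a)** *every line has at least four points;*
- **(b)** *$x^\perp\subseteq y^\perp$ implies $x=y$;*
- **(c)** *any three distinct points with $x\sim y\sim z$ and $x\perp z$ generate a transversal plane;*
- **(d′)** *a point perpendicular to two points of a transversal of a transversal plane is perpendicular to that whole transversal.*

*Then $(P,\perp)$ is a non-degenerate polar graph of rank at least 2. If moreover $h=h^{\perp\perp}$ for all $h\in L$, then $L$ is its set of hyperbolic lines.*

This contains Main Theorem 1.1 of [1]. In place of (d′), that theorem assumes:

- **(d)** for every point $p$ and transversal plane $\pi$, the set $p^\perp\cap\pi$ is empty, a point, a line or a transversal.

Setting 3.1 of [1] also allows $p^\perp\cap\pi=\pi$. Both versions imply (d′). Indeed, if $p^\perp\cap\pi$ contains two points of a transversal $T$, then by (T) the only listed possibilities are $T$ and $\pi$.

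## 2. Previous work and what is new

Hall [4] and Cuypers [2] characterized the hyperbolic lines of symplectic spaces. The general theorem is due to Cuypers [1]. His proof is the only one I know, although I have not been able to search the later literature.

That proof passes through twelve statements, (3.2)–(3.8) and (4.1)–(4.5), one of which is quoted from [3]. Its core consists of four configuration arguments:

- a propagation lemma, describing $p^\perp\cap\pi$ as $p$ moves along a line (3.6);
- a reciprocity lemma for two planes, which uses the propagation lemma twice (3.7);
- a construction, using reciprocity, which shows that $(P,\perp)$ has diameter at most 2 (3.8);
- a second construction, again using reciprocity, which projects a point onto a transversal (4.2).

**The main new ingredient is the construction in Lemma 2, which replaces all four.** It makes just two choices of points, and the diameter bound is an immediate consequence. In addition, treating lines and transversals together reduces the connectivity lemma (4.1) to choosing a third point of a line or transversal. The proof needs only (d′), and it uses no outside result.

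Some ideas are retained from [1] and are proved again here. These are the elementary observations (3.2) and (3.5), the device from (3.6) of intersecting a line with a transversal to get a contradiction, the two-step reduction at the end of (4.2), and the double projection in (4.3).

## 3. Proof

A *block* is a line of $\Pi$ or a transversal of a transversal plane.

**Lemma 1.**

1. *A point perpendicular to two points of a block is perpendicular to the whole block.*
2. *Any two distinct points lie in a block with at least three points.*
3. *If $x\notin\{y,u\}$, then some point of $x^\perp$ is collinear with both $y$ and $u$.*

We call part 1 the **block rule**. We often use it in the following form: if $a,b$ lie in a block $B$, with $p\perp a$ and $p\sim b$, then $p$ is collinear with every point of $B\setminus\{a\}$.

*Proof.* (1) For transversals this is (d′). Suppose $p$ is perpendicular to two points of a line $\ell$ and collinear with some $b\in\ell$. One of those two points, say $a$, differs from $p$. By (c), $\langle p,b,a\rangle$ is a transversal plane containing $p$ and $\ell$, contrary to (T).

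(2) For collinear points, use (a). If $v\sim a\sim b\sim d$, then each of $v,d$ is perpendicular to at most one point of $ab$, so some point of $ab$ is collinear with both. Hence the connected graph $(P,\sim)$ has diameter at most 2.

Given distinct points $v\perp w$, we can therefore choose $c$ with $v\sim c\sim w$. Let $T$ be the transversal of $\langle v,c,w\rangle$ through $v$ and $w$. Choose $a\in cv\setminus\{c,v\}$. By (a) and (T), there is $b\in cw\setminus\{c,w\}$ with $b\sim a$. The line $ab$ differs from $cv$ and $cw$, so it contains neither $v$ nor $w$. It therefore meets $T$ in a third point.

(3) By (b), there are $v,w\in x^\perp$ with $v\sim y$ and $w\sim u$. We are done unless $v\perp u$ and $w\perp y$. In that case $v\ne w$. By the block rule, a third point of a block through $v$ and $w$ is perpendicular to $x$ and collinear with both $y$ and $u$. ∎

**Lemma 2.** *If $y\perp x\perp u\perp z$ and $y\sim u$, then some transversal through $x$ and $y$ meets $z^\perp$.*

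*Proof.* The hypotheses force $x,y,u$ to be distinct. By Lemma 1(2), some transversal contains $x$ and $y$. So we may assume $z\sim x$ and $z\sim y$. In particular, $z\ne u$.

Choose $b\in yz\setminus\{y,z\}$. The block rule on $yz$ gives $b\sim x$ and $b\sim u$. Since $y$ is perpendicular to at most one point of $ub$, by (a) we can choose
$$a\in ub\setminus\{u,b\}\quad\text{with}\quad a\sim y.$$
The block rule on $ub$ gives $a\sim x$. Thus $\pi=\langle x,a,y\rangle$ is a transversal plane. We show that its transversal through $x$ and $y$ meets $z^\perp$.

The lines $ub$ and $ax$ lie in the transversal plane $\langle x,a,u\rangle$. The lines $ub$ and $ay$ lie in the transversal plane $\langle u,y,z\rangle$. So (T) gives points
$$x'\in ax\cap b^\perp,\qquad y'\in ay\cap b^\perp,\qquad t\in ay\cap u^\perp .$$
We have $x'\ne y'$, since $ax\cap ay=\{a\}$ and $a\sim b$. We have $t\neq y$, since $u\sim y$, so the block rule on $ay$ gives $x\sim t$. The line $xt$ lies in $\pi\cap u^\perp$.

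Suppose $x'\perp y'$. Then the transversal $T$ of $\pi$ through $x'$ and $y'$ lies in $b^\perp$. It meets $xt$ in a point that is perpendicular to both $b$ and $u$, and hence to $a\in ub$. By (T), this gives $a\in T\subseteq b^\perp$, contradicting $a\sim b$.

Therefore $x'\sim y'$, and the line $x'y'$ lies in $\pi\cap b^\perp$. It meets the transversal of $\pi$ through $x$ and $y$ in a point that is perpendicular to both $b$ and $y$, and hence to $z\in yb$. ∎

**Lemma 3.** *For distinct points $x\perp y$ and any point $z$, some transversal through $x$ and $y$ meets $z^\perp$.*

*Proof.* If $p_0\perp p_1\perp p_2\perp p_3$ were a shortest path in $(P,\perp)$, then $p_0\sim p_2$, and Lemma 2 would give a point perpendicular to both $p_0$ and $p_3$. So the connected graph $(P,\perp)$ has diameter at most 2.

By Lemma 1(2), we may assume $z\sim x$. Choose $u\in\{x,z\}^\perp$. Then $u\ne x$, so Lemma 1(3) gives $v\in x^\perp$ collinear with both $y$ and $u$.

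Apply Lemma 2 to $v\perp x\perp u\perp z$. It gives a point $w\perp z$ on a transversal through $x$ and $v$. Here $w\ne x$, since $z\sim x$. As $y\perp x$ and $y\sim v$, the block rule gives $y\sim w$. Now apply Lemma 2 to $y\perp x\perp w\perp z$. ∎

**Proof of the Theorem.** Call the sets $S=\{x,y\}^{\perp\perp}$, for distinct points $x\perp y$, *singular lines*. Since $x,y\in\{x,y\}^\perp$, we have
$$\{x,y\}\subseteq S\subseteq\{x,y\}^\perp=S^\perp .$$
So two distinct points lie on a singular line if and only if they are perpendicular.

**Claim.** *Every point $p\notin S^\perp$ is perpendicular to exactly one point of $S$.*

We may assume $p\sim y$. By Lemma 3, some transversal through $x$ and $y$ contains a point $s\perp p$. Since $s\ne y$, the block rule gives
$$\{s,y\}^\perp=\{x,y\}^\perp=S^\perp. \tag{$*$}$$
In particular, $s\in S^{\perp\perp}=S$.

Suppose $p$ is also perpendicular to some $t\in S\setminus\{s\}$. By (b), choose $u$ with $u\perp s$ and $u\sim t$. We apply Lemma 3 twice.

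- We have $t\ne p$, because $y\perp t$ and $y\sim p$. Choose $v\perp u$ on a transversal through $t$ and $p$. Then $v\perp t$, and $v\ne t$ because $u\sim t$. The block rule gives $v\perp s$ and $v\sim y$.
- We have $v\ne u$, because $t\perp v$ and $t\sim u$. Choose $w\perp y$ on a transversal through $v$ and $u$. Then $w\ne v$ because $y\sim v$. The block rule gives $w\perp s$ and $w\sim t$.

So $w$ lies in $\{s,y\}^\perp$ but not in $S^\perp$. This contradicts $(*)$ and proves the Claim.

By the Claim, any two distinct points $s,t\in S$ satisfy $\{s,t\}^\perp=S^\perp$, so $S=\{s,t\}^{\perp\perp}$. The singular lines therefore form a partial linear space on $P$, and the Claim shows that it is a polar space. It is non-degenerate, since by connectedness no point $p$ has $p^\perp=P$. By co-connectedness it has a line, so its rank is at least 2.

Finally, if $x\sim y$, the block rule gives $\{x,y\}^\perp=(xy)^\perp$. The hyperbolic lines are thus exactly the sets $h^{\perp\perp}$ with $h\in L$. If $h=h^{\perp\perp}$ for every $h\in L$, they are exactly the members of $L$. ∎

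## References

These are cited for credit only.

1. H. Cuypers, *The geometry of hyperbolic lines in polar spaces*, arXiv preprint, July 2017.
2. H. Cuypers, Symplectic geometries, transvection groups and modules, *J. Combin. Theory Ser. A* **65** (1994), 39–59.
3. H. Cuypers, The geometry of secants in embedded polar spaces, *European J. Combin.* **28** (2007), 1455–1472.
4. J. I. Hall, The hyperbolic lines of finite symplectic spaces, *J. Combin. Theory Ser. A* **47** (1988), 284–298.
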